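# A Counterexample to the Durrett–Levin Coexistence Principle for Rapidly Stirred Particle Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durrett and Levin proposed that coexistence in a stochastic spatial model can be read off from its mean-field ODE. The first case of their classification predicts coexistence when the ODE has one attracting fixed point and all components of that point are positive. We show that this prediction is false in every dimension, even under arbitrarily fast stirring.

We construct an open family of four-species, finite-range systems. In each, the ODE has an interior hyperbolic sink that attracts an open dense set of full measure, and there are no periodic orbits. Yet for all large stirring rates one species dies out from every initial configuration. Spatial gradients drive that species through deeper and deeper troughs until it disappears.

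## 1. Introduction

The mean-field ODE of a particle system is obtained by treating different sites as independent. Durrett and Levin [10] proposed a classification of spatial models by the phase portrait of this ODE, which was developed in [6, 8]. Case 1 is one attracting fixed point, Case 2 is two locally attracting fixed points, and Case 3 is periodic orbits. For Case 1 the prediction in [8] reads: "When the mean-field ODE has an attracting fixed point with all components positive, we expect coexistence in the spatial model." Coexistence means that there is a stationary distribution under which every species occupies infinitely many sites.

Without mixing the prediction can only be qualitative, since local correlations shift critical values. It becomes a sharp question under fast stirring. The system then converges to a reaction-diffusion equation whose reaction term is exactly the mean-field vector field [4, 11]. All species diffuse at the same rate, so a stable fixed point has no Turing instability.

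The known results for fast stirring support the prediction. Durrett and Neuhauser [11] deduced coexistence from a spreading property of the limiting equation. Durrett [7] proved coexistence whenever the ODE has a convex Lyapunov function that is infinite on the boundary. In the sexual reproduction model, extinction can occur despite a stable positive fixed point [11] (see also [9]). There, however, the empty state is also attracting, so the model belongs to Case 2. The extinction results of Cox, Durrett and Perkins [3] for voter model perturbations likewise concern an attracting boundary state. To our knowledge, no counterexample to Case 1 under fast stirring was known. In this paper we give one.

Several ingredients are classical.

- Equal diffusion need not preserve nonconvex invariant sets [2]. It can even cause blow-up [18, 17].
- Attracting heteroclinic cycles produce troughs of growing depth [15].
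- A trough whose logarithmic depth exceeds the logarithm of the population size can remove a species that the ODE retains. See Mollison [16], and Leviyang [13] for a well-mixed predator-prey model.
- The passage from a finite box to the whole lattice is a block argument in the spirit of [1].

The main difficulty is that a block argument must work for every configuration surrounding the block, and our systems are not monotone. We handle this by tracing a hypothetical survivor backward in time to a place where the species is known to be absent.

## 2. The Model

Fix $d\ge1$. The sites form the lattice $\varepsilon\mathbb Z^d$, with $0<\varepsilon\le1$. We write $|\cdot|$ for the sup norm and $B(x,r)$ for the set of sites within distance $r$ of $x$.

There are four species, named $s,z,p,q$. Species $s$ kills $p$, species $z$ suppresses $s$, and $q$ is auxiliary. Let $\xi^i_t(x)\in\{0,1\}$ indicate whether species $i$ is present at $x$. The transitions are as follows.

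| transition | rate |
|---|---|
| two nearest neighbours exchange their entire contents | $\varepsilon^{-2}$ |
| $\xi^i(x):0\to1$ | $\beta_i(x,\xi)$ |
| $\xi^i(x):1\to0$ | $\delta_i(x,\xi)$ |

A *monomial* is a function
$$G(x,\xi)=\prod_{j=1}^n\xi^{i_j}(x+\varepsilon y_j)$$
with distinct offsets $y_j\in\mathbb Z^d$. Its mean is $\bar G(u)=\prod_j u_{i_j}$, and we extend the mean linearly. The rates are nonnegative functions given by fixed finite linear combinations of monomials with nonzero offsets. We require that:

- $\beta_p$ is the fraction of nearest neighbours carrying $p$;
- $\beta_z$ is a constant times the fraction of nearest neighbours carrying $z$;
- $\delta_p>0$.

### 2.1 The Mean-Field ODE

The densities $u=(s,z,p,q)\in[0,1]^4$ solve
$$\dot u_i=F_i(u):=(1-u_i)\bar\beta_i(u)-u_i\bar\delta_i(u).\tag{2.1}$$
In particular,
$$F_z=z\,g(u),\qquad F_p=p\,(1-p-D(u))$$
for polynomials $g$ and $D=\bar\delta_p$. We call $(F_s,g,D,F_q)$ the *data* of the system.

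The process is a finite-range stirred system with 16 states per site, in the sense of [11]. The mean-field equation for the 16 state frequencies describes four two-state chains that flip independently at rates $\bar\beta_i(u(t))$ and $\bar\delta_i(u(t))$. So when $u(t)$ converges to an interior sink, these frequencies converge to a strictly positive product law. It is therefore enough to study (2.1).

### 2.2 Conditions on the Rates

Let $\Delta_\varepsilon f(x)=\varepsilon^{-2}\sum_{y\sim x}(f(y)-f(x))$, and let $P_t$ be the semigroup of the corresponding random walk. Paths are piecewise constant and right-continuous. For a path $\gamma$ on an interval $I$, put
$$\operatorname{len}(\gamma)=\sum_{i\in\mathbb Z}\operatorname{diam}\gamma([i,i+1]\cap I).$$
There is a constant $A=A(d)$ such that the walk satisfies
$$E\,e^{\operatorname{len}}\le e^{A\tau}\tag{2.2}$$
on any interval of length $\tau\ge1$. This holds uniformly in $\varepsilon$, and also when extra nearest-neighbour jumps are added at rate one.

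Choose an integer $M\ge1$ with $(2M+1)^de^{-M}\le1/4$, and set
$$V=2A+20,\qquad K=(M+3)V,\qquad C_0=1000(d+1),$$
$$S=10^{12}V,\qquad \mu=\frac1{100C_0},\qquad b=\frac1{100S},\qquad \kappa=10^{-3}.$$
Next choose $R\ge10^9KC_0$ large enough for Lemma 2. Then take $m_1>0$ from Lemma 3. All these constants depend only on $d$. Define
$$m(u)=q-\tfrac12-b(s^2+p^2).$$

We impose the following conditions on $[0,1]^4$.

- **(C0)** $F_s>0$ at $s=0$ and $F_s<0$ at $s=1$. Likewise $F_q>0$ at $q=0$ and $F_q<0$ at $q=1$. Also $g<0$ at $z=1$.
- **(C1)** $-25<F_s<200$. If $0.25\le s\le0.5$ and $z\le0.1$, then $F_s>1$. If $s\le0.6$ and $m\ge m_1$, then $F_s>3$.
- **(C2)** $g<\mu$. If $s\le0.5$, and either $z\ge0.05$ or $p\le1/4$, then $g<-3$.
- **(C3)** $0<D<2S$. If $s\le0.3$, then $D<0.1$. If $s\ge0.35$, then $D>S$.
- **(C4)** $|F_q-2b(sF_s+pF_p)+m|<m_1$.

These conditions are open. The appendix shows that all polynomial data satisfying them come from a particle system.

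### 2.3 Decomposition of a Cycle

This subsection gives intuition only. By (C4), $m$ is negligible in a well-mixed population, but diffusion raises it wherever $s$ or $p$ varies in space. The resulting cycle has four stages.

1. A gradient raises $m$, which starts a fast wave of $s$.
2. Species $s$ kills $p$ until the slowly growing $z$ suppresses it.
3. Species $p$ regrows from its trough. While $p$ is rare, $z$ declines.
4. Species $p$ returns.

In the ODE, $z$ now recovers and the system settles. Near a region free of $p$, the return is uneven and restarts the cycle before $z$ has recovered. The second stage then lasts longer, and the next trough is deeper.

## 3. Results

We give polynomial data the $C^1([0,1]^4)$ topology.

**Theorem 1.** *For every $d\ge1$ there is a nonempty open set of polynomial data that satisfy (C0)–(C4) and for which (2.1) has the following properties.*

1. *There are eight equilibria in $[0,1]^4$, all hyperbolic, and every orbit converges to one of them.*
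2. *Exactly one equilibrium $u^*$ is stable. It lies in $(0,1)^4$, and its basin is open, dense and of full Lebesgue measure.*
3. *The interior initial conditions from which some species tends to zero lie in a countable union of two-dimensional submanifolds.*

**Theorem 2.** *Consider a particle system as in Section 2 whose data satisfy (C0)–(C4). There is $\varepsilon_0>0$ such that the following holds for every $\varepsilon<\varepsilon_0$ and every initial configuration. Almost surely, $B(0,t)$ contains no $p$-particle at time $t$, for all sufficiently large $t$.*

*In particular, every stationary distribution is concentrated on configurations without species $p$.*

Theorem 1 places these systems in Case 1, and Theorem 2 shows that they have no coexistence. The flip rates are fixed before the stirring rate is taken large. No translation invariance is assumed of the initial state or of the stationary distribution.

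## 4. Discussion

The failure is not a shift of a critical value, since it holds for an open set of data and all large stirring rates. Nor does it come from a second attractor or a degenerate equilibrium. Every equilibrium other than $u^*$ is linearly unstable. In particular, $p$ invades the stable state of the $p$-free ODE at a rate close to $0.95$.

The example has two limitations. First, $u^*$ attracts almost every interior orbit, but not every one. The exceptions lie on the stable manifolds of two saddles, one of which has $p=0$. We therefore refute Case 1 as quoted, and also its strengthening in which the fixed point attracts almost every orbit. We do not decide whether coexistence follows when *every* interior orbit converges to the fixed point. Second, the rates are designed for the proof, and their range is finite but very large.

## 5. Proofs of Theorems

Here we assemble the theorems from the lemmas of Sections 6 and 7. Put
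$$T=\lceil C_0\log(1/\varepsilon)\rceil,\qquad L=\varepsilon\lceil VT/\varepsilon\rceil .$$
For small $\varepsilon$, the cube $B(0,T^2)$ has at most $e^{T/1000}$ sites. "With high probability" means with probability tending to one as $\varepsilon\to0$, uniformly in the initial configuration.

**Proof of Theorem 1.** We use three standard facts about semiflows on compact sets [12].

- Omega-limit sets are internally chain transitive.
- If semiflows converge uniformly on bounded time intervals, then a Hausdorff limit of their internally chain transitive sets is internally chain transitive for the limit.
- Suppose every orbit converges to one of finitely many equilibria, each isolated as an invariant set, and there is no cycle of connecting orbits. Then every compact internally chain transitive set is an equilibrium.

Lemma 1 gives smooth data satisfying (C0)–(C4) with $\dot m=-m$. Every compact invariant set therefore lies in $\{m=0\}$. By Lemma 1 and the third fact, the only internally chain transitive sets are eight hyperbolic equilibria.

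Take polynomial data sufficiently close to these in $C^1$. Conditions (C0)–(C4) persist, and the cube remains forward invariant. To apply local theory at the boundary, extend the vector fields beyond the cube by a bounded $C^1$ extension operator. The equilibria persist with the same stable dimensions. Each stays in its own face, because $\{z=0\}$ and $\{p=0\}$ are invariant.

By the first two facts, every omega-limit set lies in a small neighbourhood of one equilibrium. By the stable manifold theorem, the orbit converges to that equilibrium. The stable sets of the seven unstable equilibria are null, which gives parts 1 and 2.

At every boundary equilibrium except $u^\sharp$, a missing species has a positive growth rate, so no interior orbit converges there. The stable manifold of $u^\sharp$ has dimension two. This gives part 3. ∎

**Proof of Theorem 2.**

**A hole grows.** We claim that, with high probability,
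$$\text{if } B(0,L)\text{ has no }p\text{ at time }0,\text{ then }B(0,(M+1)L)\text{ has no }p\text{ at time }T.\tag{5.1}$$

Work on the events of Lemmas 8, 9 and 10, and let $W=(s,z,p,q)$ be the approximate solution from Lemma 8. By Lemma 9, no $p$-particle enters $B(0,L/2)$ by time $T$. The definition of $\rho$ in Section 7.1 and Lemma 8 then give
$$p(0,t)<1/4\qquad(0\le t\le T).\tag{5.2}$$

Suppose a $p$-particle is at $x\in B(0,(M+1)L)$ at time $T$. If $s(x,r)\ge0.3$ for some $r\in[0.6T,0.65T]$, then by Lemma 9 its lineage on $[T/2,T]$ is a witness in the sense of Section 6.3. This contradicts Lemma 6.

Otherwise, (6.2) shows that $s<0.3$ on $B(x,RT/1000)\times[0.61T,0.64T]$. Apply Lemma 10 to the ancestor of our particle at time $0.61T$. It gives a point of $B(x,VT)\times[0.61T,0.63T]$ at which $p\ge1/4$. Lemma 4(iii) carries this bound to the origin in at most $1+2KT/R<T/100$ time units. This contradicts (5.2) and proves (5.1).

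**A large hole grows forever.** Call $x\in\mathbb Z^d$ *occupied* at step $n$ if $B(Lx,L)$ contains a $p$-particle at time $nT$. Set
$$\Psi_n=\sum_{x\text{ occupied at step }n}e^{-|x|}.$$
By (7.3), the conditional probability that $y$ is occupied at step $n+1$ is at most $\sum_{x\text{ occupied}}e^{12-4|x-y|}$.

Suppose $\Psi_n<1$, so that $0$ is unoccupied. For each $y$, obtain $y'$ by moving every coordinate toward zero by $M$, stopping at zero.

If $y'$ is occupied, then $|y|=|y'|+M$. Such $y$ contribute at most $(2M+1)^de^{-M}\Psi_n\le\Psi_n/4$ to $\Psi_{n+1}$.

If $y'$ is unoccupied, then by (5.1) the site $y$ is occupied at the next step with probability at most $\eta$, where $\eta\to0$ as $\varepsilon\to0$. Take the geometric mean of the two probability bounds. The expected contribution of these $y$ is at most
$$\sqrt\eta\sum_{x\text{ occupied}}\ \sum_y e^{-|y|}e^{6-2|x-y|}\le C_d\sqrt\eta\,\Psi_n .$$

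For small $\varepsilon$ we conclude that $E[\Psi_{n+1}\mid\mathcal F_{nT}]\le\Psi_n/2$ whenever $\Psi_n<1$. Hence $2^n\Psi_n$, stopped when $\Psi_n\ge1$, is a nonnegative supermartingale. If $\Psi_0\le1/2$, then with probability at least $1/2$ it is never stopped. On that event $\Psi_n=O(2^{-n})$ almost surely.

**A large hole appears.** Fix $\varepsilon$ and a cube so large that the absence of $p$ from it implies $\Psi\le1/2$. Consider the event that, during $[0,T]$, no stirring or $p$-birth touches this cube and all its $p$-particles die. Since $\delta_p$ is bounded below, this event has probability bounded below uniformly in the configuration.

By the strong Markov property, repeated attempts succeed almost surely. Then all $|x|\le n/2$ are unoccupied for large $n$. By (7.3) and Borel–Cantelli, $B(0,nL/4)$ is free of $p$ throughout $[nT,(n+1)T]$ for large $n$. Since $L\ge20T$, the theorem follows. ∎

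## 6. The Deterministic System

### 6.1 The Well-Mixed Dynamics

**Lemma 1.** *There are smooth data satisfying (C0)–(C4) for which $\dot m=-m$. On $\{m=0\}$ every orbit converges, and there is no cycle of connecting orbits. The equilibria are hyperbolic, and in the coordinates $(s,z,p)$ they are*
$$u^\sharp=(0.6,z^\sharp,0),\qquad u^\flat=(0.9,0,0),$$
$$(s_0,0,0),\quad(s_0,0,0.95),\quad(s_0,0.01,0.95)\qquad\text{for }s_0\in\{0.1,0.2\}.$$
*Only $u^*=(0.1,0.01,0.95)$ is stable. The point $u^\sharp$ has two stable directions in $\mathbb R^4$. At every other boundary equilibrium, a missing species has a positive growth rate.*

**Proof.** Choose smooth functions with the following properties.

- $\phi:[0,1]\to[-1,21]$ has $\phi(0)>0$, simple zeros at $0.1$, $0.2$ and $0.9$, and no other zeros.
- $\nu(s)=\phi(s)/s$ has $\nu'>0$ on $[0.2,0.7]$ and $\nu\le21$ on $[0.2,1]$. Also $\nu(0.25)=8$, $\nu(0.6)=10$ and $\nu(0.7)=20$.
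- $\chi:[0,1]\to[0,23]$ vanishes on $[0,0.1]$ and has $\chi'>0$ on $(0.1,1]$. Also $\chi(1/6)=18$, $\chi(1/2)=20$ and $\chi(0.9)=22$.
- $g_1(s)\in[-4,\mu/2]$ equals $-4$ for $s\le0.5$, has the sign of $s-0.6$, and has $g_1'(0.6)>0$.
- $g_2(z)\in[-4,\mu/2]$ equals $-4$ for $z\ge0.05$, has the sign of $0.01-z$, and has $g_2'(0.01)<0$.
- $\omega_1(z)\in[0,1]$ equals $1$ for $z\le0.9$ and vanishes at $z=1$.
- $\omega_2(s,p)\in[0,1]$ equals $1$ if $s\le0.25$ and $p\ge0.75$. It vanishes if $s\ge0.3$ or $p\le0.5$.
- $D(s)$ is nondecreasing, equals $0.05$ for $s\le0.3$, and equals $1.5S$ for $s\ge0.35$.
- $h(m)\in[0,100]$ vanishes for $m\le m_1/2$ and equals $100$ for $m\ge m_1$.

Set
$$F_s=\phi(s)-s\chi(z)+(1-s)h(m),\qquad F_q=2b(sF_s+pF_p)-m,$$
$$g=-4+(4+g_1(s))\,\omega_1(z)+(4+g_2(z))\,\omega_2(s,p).$$
The last two terms of $g$ have disjoint supports, so $-4\le g\le\mu/2$. Conditions (C0)–(C4) and the identity $\dot m=-m$ follow by substitution. From now on $m=0$.

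**Orbits that reach $s<0.2$.** Such an orbit stays in that region and eventually has $z\le0.05$. Then $\dot s=\phi(s)$, so $s\to0.1$, and $\dot p=p(0.95-p)$. Finally, $z\to0.01$ if $z,p>0$, and $z\to0$ otherwise. The same description of $(z,p)$ applies on the forward invariant set $\{s=0.2,\ z\le0.05\}$.

**Large excursions.** We claim that an orbit with $z>0$ which visits $\{s>0.7\}\cup\{z\ge1/2\}$ reaches $s<0.2$.

While $s>0.7$, the variable $z$ increases until $z\ge0.9$, and there $\dot s\le-s$. So $s$ returns to $0.7$. At that moment $\dot s\le0$, which forces $z\ge1/2$. From $\{0.6\le s\le0.7,\ z\ge1/2\}$, the variable $s$ decreases to $0.6$ while $z\ge1/2$ persists.

From $\{s\le0.6,\ z\ge1/2\}$, we have $z\ge1/(2e)>1/6$ for a further time $1/4$. During that time $\dot s\le-8s$ as long as $s\ge0.2$. Since $0.6e^{-2}<0.2$, the claim follows.

Any orbit with $s>0.2$ and $z\le0.05$ visits $\{s>0.7\}$. Indeed, $z\le0.05$ persists while $s$ rises to $0.5$. The further rise past $0.7$ takes less than one time unit, during which $z\le0.05e^\mu<0.1$.

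**Remaining orbits.** If $z\equiv0$ and $s>0.2$, the orbit converges to $u^\flat$. Every orbit not yet treated stays in the rectangle $0.2\le s\le0.7$, $0.05\le z\le0.5$. There
$$\dot s=s(\nu(s)-\chi(z)),\qquad \dot z=zg_1(s).$$
After division by $sz$, this field has divergence $\nu'(s)/z>0$, so it has no periodic orbit. Its only equilibrium is $(0.6,z^\sharp)$, where $\chi(z^\sharp)=10$. The Jacobian there has positive trace and determinant, so this point is a source. By Poincaré–Bendixson, $(s,z)$ is constant. Then $p\to0$.

**Linearization and cycles.** At the seven equilibria other than $u^\sharp$, the Jacobian in the coordinates $(m,s,p,z)$ is triangular. Its diagonal entries are $-1$, $\phi'(s)$, $\partial_pF_p$ and $\partial_zF_z$, all nonzero. Their signs give the stated stability and invasion properties. At $u^\sharp$ the stable directions are $m$ and $p$.

Order the equilibria as follows: $u^\sharp$, the three with $s=0.2$, then $u^\flat$, then the three with $s=0.1$. Within each triple, use the order in the statement. The preceding analysis gives these facts.

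- No nonconstant entire orbit converges to $u^\sharp$.
- A connecting orbit with $s\equiv0.1$ or $s\equiv0.2$ moves forward within its triple. Every orbit leaving an equilibrium with $s=0.1$ is of this kind.
- Any other orbit leaving an equilibrium with $s=0.2$ ends at $u^\flat$ or at $s=0.1$.
- An orbit leaving $u^\flat$ has $z>0$, and so ends at $s=0.1$.

Hence there is no cycle. ∎

### 6.2 Local Behaviour in Space

From now on the data are any polynomials satisfying (C0)–(C4). An *approximate solution* is a function $W=(s,z,p,q)$ on $\varepsilon\mathbb Z^d\times[0,2T]$ such that
$$\partial_tW=\Delta_\varepsilon W+F(\rho),\qquad |W-\rho|\le\varepsilon^{1/6}\ \text{ on }B(0,T^2)\times[0,2T],\tag{6.1}$$
where $\rho$ and $W(\cdot,0)$ take values in $[0,1]^4$.

The lemmas below hold for all small $\varepsilon$, uniformly over approximate solutions. They are applied only at points with $|x|\le T^2/2$ and $T/100\le t\le3T/2$.

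We use three consequences of (6.1).

- The inequalities in (C1)–(C4) are strict on compact sets. They therefore hold at $\rho$ whenever their side conditions hold at $W$.
- We have $|W|=O(T)$ everywhere. By (2.2), sites outside $B(0,T^2)$ contribute $o(1)$ to every Duhamel or Feynman–Kac formula below.
- For $w\in\{s,p\}$ and $|t-r|\le1$,
$$|w(x,t)-w(y,r)|\le C\big(|x-y|+|t-r|^{1/2}\big),$$
where $C$ depends only on $d$ and $S$.

The last bound follows from Duhamel's formula, the bounds in (C1) and (C3), and the estimate $\|P_u(x,\cdot)-P_u(y,\cdot)\|_1\le C_d|x-y|/\sqrt u$.

**Lemma 2.** *If $R$ is large enough, depending only on $d$, then the following hold.*

*(a) If $s\ge0.44$ on $B(y,R)$ at time $t$, then $s(y,\cdot)>0.4$ on $[t,t+\kappa]$.*

*(b) Suppose $s\ge a\in[0.27,0.48]$ on $B(y,R)$ at time $t$, and $z\le0.1$ on $B(y,R)\times[t,t+r]$, where $r\le1$. Then $s(y,t+r)\ge\min(a+r,0.48)-0.01$.*

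*(c) If $m(W)\ge m_1$ on $B(y,R)\times[t,t+r]$, where $1/4\le r\le1$, then $s(y,t+r)>0.5$.*

*(d) If $s\le0.5$ on $B(y,R)\times[t,t+1]$, then $z(y,t+1)\le0.1$.*

*(e) If $p\ge0.24$ on $B(y,R)$ at time $t$, and $s\le0.3$ on $B(y,R)\times[t,t+1]$, then $p(y,t+1)\ge1/4$.*

**Proof.** Suppose $\partial_tw\ge\Delta_\varepsilon w+f(w)$ on the cylinder, where $f$ has Lipschitz constant $C$. Let $\dot a=f(a)$ with $a(0)\le w(\cdot,t)$, and assume $|w|,|a|\le2$. Then
$$a(r)-16e^{Cr}\,\frac{\|x-y\|_2^2+2dr}{R^2}$$
is a subsolution lying below $w$ on the parabolic boundary. For large $R$ this gives $w(y,t+r)\ge a(r)-0.01$. Upper bounds are symmetric.

Apply this with the following functions, interpolated linearly across the gaps.

| part | $f$ | $a(0)$ |
|---|---|---|
| (a) | $-25$ | $0.44$ |
| (b) | $1$ on $[0.27,0.48]$, and $-25$ off $[0.25,0.5]$ | $a$ |
| (c) | $3$ below $0.55$, and $-25$ above $0.6$ | $-0.01$ |
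| (d), upper bound | $1$ below $0.05$, and $-3z$ above $0.06$ | $1.01$ |
| (e) | $p(0.9-p)-0.01$ on $[-2,2]$, constant beyond | $0.24$ |

Each conclusion follows by solving the scalar equation. ∎

**Lemma 3.** *There is $m_1>0$, depending only on $d,S,b,R$, with the following property. If $s(\cdot,t)$ or $p(\cdot,t)$ oscillates by more than $0.01$ on $B(y,3R)$, then $s>0.5$ on $B(y,R)\times[t+\frac12,t+1]$.*

**Proof.** Put
$$\Gamma(x)=\varepsilon^{-2}\sum_{x'\sim x}\big[(s(x')-s(x))^2+(p(x')-p(x))^2\big].$$
Then $\Delta_\varepsilon(s^2+p^2)=2s\Delta_\varepsilon s+2p\Delta_\varepsilon p+\Gamma$. By (C4), the function $m=m(W)$ satisfies
$$\partial_tm\ge\Delta_\varepsilon m-m+b\Gamma-m_1\qquad\text{on }B(0,T^2).$$
Consequently,
$$m(x,t')\ge b\int_0^{t'}e^{-(t'-r)}P_{t'-r}\Gamma_r(x)\,dr-m_1-o(1).$$

By the continuity estimate, the oscillation exceeds $0.005$ during $[t,t+c]$ for some $c\in(0,1/8]$. The spatial Lipschitz bound and the Poincaré inequality on a lattice cube then give $\varepsilon^d\sum_{B(y,3R)}\Gamma_r\ge c'$ during that interval.

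The local central limit theorem gives $P_u(x,x')\ge c''\varepsilon^d$ for $u\in[1/8,1]$ and $|x-x'|\le5R$. So the first term above is at least some $c'''>0$ on $B(y,2R)\times[t+\frac14,t+1]$.

These constants depend only on $d,S,b,R$, and in particular not on $m_1$. Take $m_1=c'''/3$ and apply Lemma 2(c). ∎

Call a space-time point *hot* if $s\ge0.3$ there.

**Lemma 4.**

*(i) If $(y,t)$ is hot, then $s>0.4$ on $B(y,R)\times J$ for some interval $J\subset[t-2,t+2]$ of length $\kappa$.*

*(ii) Suppose $s>0.4$ on $B(y,R)$ at time $t_1$, and $s(y,t_2)\le0.35$ for some $t_2>t_1$. Then $z>0.1$ somewhere in $B(y,R)\times[t_1,t_2]$.*

*(iii) If $p(y,t)\ge1/4$ and $B(y,2R)\times[t,t+1]$ has no hot point, then $p\ge1/4$ on $B(y,R)$ at time $t+1$.*

**Proof.** (i) By Lemma 3, we may assume that $s$ oscillates by at most $0.01$ on $B(y,3R)$ at each time in $[t-1,t+1]$. If $s(y,r)\ge0.45$ at one of these times, apply Lemma 2(a). Otherwise Lemma 2(d) gives $z\le0.1$ on $B(y,R)\times[t,t+1]$. Lemma 2(b) with $a=0.29$ then gives $s(y,t+1)\ge0.47$, a contradiction.

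(ii) Suppose $z\le0.1$ throughout. Lemma 2(b) shows that $t_2>t_1+1$ and that $s(y,t_1+\frac12)\ge0.47$. If the oscillation of $s$ on $B(y,3R)$ at that time is at most $0.01$, the hypothesis holds again at $t_1+\frac12$. If not, it holds at $t_1+1$, by Lemma 3. Repeating the argument contradicts $t_2<\infty$.

(iii) By Lemma 3, $p\ge0.24$ on $B(y,3R)$ at time $t$. Apply Lemma 2(e). ∎

Two sites $x,y$ can be joined by at most $1+2|x-y|/R$ steps of length at most $R$. Iterating (i) therefore gives the following. If $(y,t)$ is hot, then for each site $x$ there is a time $t'$ such that
$$|t'-t|\le4+\frac{4|x-y|}R,\qquad s>0.4\text{ on }B(x,R)\text{ at time }t'.\tag{6.2}$$

### 6.3 Passage Through the Troughs

A path $\gamma$ on an interval of length $\tau$ is *viable* if
$$\operatorname{len}(\gamma)\le V\tau,\qquad S\cdot\operatorname{Leb}\{r:s(\gamma(r),r)>0.35\}\le V\tau .$$

**Lemma 5.** *Let $1\le\tau\le t$.*

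*(a) If $p(x,t)\ge1/4$ and $\tau\le\frac1{12}\log(1/\varepsilon)$, then some viable path on $[t-\tau,t]$ ends at $x$.*

*(b) If $z(x,t)\ge0.1$, then some path on $[t-\tau,t]$ ending at $x$ has $\operatorname{len}\le V\tau$ and spends time at most $(4+\mu\tau)/3$ in $\{s\le0.5,\ p\le1/4\}$.*

**Proof.** Let $w$ be $p$ or $z$. Then
$$\partial_tw=\Delta_\varepsilon w+kw+O(\varepsilon^{1/6}),$$
where $k=1-\rho^p-D(\rho)\le1$ in case (a), and $k=g(\rho)\le\mu$ in case (b). In both cases $e^{\int k}\le\varepsilon^{-1/12}$ over any time interval of length at most $\tau$. So the error term contributes $o(1)$ to the Feynman–Kac formula.

Since $w\le2$ on $B(0,T^2)$ and $w(x,t)\ge0.1$, we obtain $Ee^{\int k}\ge0.04$ for the walk run backward from $(x,t)$. By (2.2), paths with $\operatorname{len}>V\tau$ contribute at most $e^{(1+A-V)\tau}<0.01$. Hence some path has $\operatorname{len}\le V\tau$ and $\int k\ge-4$. Now use (C3) for (a) and (C2) for (b). ∎

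A *witness* is a viable path on $[t-\tau,t]$, with $\tau\ge1000$ and $t\le T$, whose endpoint $x=\gamma(t)$ is hot at some time in $[t-0.8\tau,\,t-0.7\tau]$.

**Lemma 6.** *Assume (5.2). Then no witness on $[T/2,T]$ ends in $B(0,(M+1)L)$.*

**Proof.** For a witness, put $N=|x|+V\tau$. Suppose $N\le KT$ and $t-\tau\ge T/4$. We will construct another witness with
$$N'\le N-\frac{R\tau'}{1000},\qquad t'-\tau'\ge t-\tau-2\tau'.\tag{6.3}$$

This suffices. A witness as in the statement has $N\le KT$ and $t-\tau=T/2$. Under (6.3) the quantity $t-\tau-2000N/R$ never decreases, so every later witness starts after time $T/2-2000KT/R\ge T/4$. The construction can therefore be repeated forever. But $N\ge0$ drops by at least $R$ each time, which is absurd.

**Step 1: a long quiet period followed by a quick recovery.** Put $t_0=t-\tau$. By (6.2), every site visited by $\gamma$ is hot at some time in $[t_0+0.1\tau,\,t_0+0.4\tau]$.

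Call a time $r$ *free* if $s(\gamma(r),r)\le0.35$. Let $\sigma_1$ be the first free time at or after $t_0+2$. As long as $\sigma_j\le t_0+\tau/10$, define the following.

- $x_j=\gamma(\sigma_j)$.
- $e_j$ is the first time at or after $\sigma_j$ at which $x_j$ is hot, and $n_j=e_j-\sigma_j$.
- $\sigma_{j+1}$ is the first free time at or after $e_j+n_j+10$.

Viability gives $\sigma_1\le t_0+\tau/20$. Since $e_j\le t_0+0.4\tau$, it also gives $\sigma_{j+1}\le t_0+0.8\tau+10+V\tau/S\le t$. The lengths $\lambda_j=\sigma_{j+1}-\sigma_j$ sum to at least $\tau/20$.

Let $I_j=[\sigma_j-2,\sigma_{j+1}]$, and define its cost by
$$c_j=\operatorname{diam}\gamma(I_j)+S\cdot\operatorname{Leb}\{r\in I_j:r\text{ is not free}\}.$$
A unit interval meets at most two of the $I_j$, so $\sum_jc_j\le4V\tau$. We can therefore fix $j$ with $c_j\le80V\lambda_j$.

Apply Lemma 4(i) at $(x_j,e_j)$. During $I_j$, either the path leaves $B(x_j,R)$, or it is not free for a time at least $\kappa$. Thus $c_j\ge\min(R,S\kappa)\ge10^9V$, and so $\lambda_j\ge10^7$. We also have $\lambda_j\le2n_j+10+c_j/S$. Writing $n=n_j$ and $y=\gamma(\sigma_{j+1})$, we obtain
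$$n\ge10^6,\qquad\lambda_j\le3n,\qquad|y-x_j|\le240Vn.$$

By (6.2), $s>0.4$ on $B(y,R)$ at a time within $n/10$ of $e_j$. Since $\sigma_{j+1}$ is free, Lemma 4(ii) gives a point $(y_1,r_1)$ with
$$z(y_1,r_1)>0.1,\qquad|y_1-x_j|\le240Vn+R,\qquad e_j-\frac n{10}\le r_1\le e_j+2n.\tag{6.4}$$

**Step 2: species $p$ was abundant in the quiet period.** Let $a$ be the last time in $[T/8,\sigma_j]$ at which $x_j$ is hot, with $a=T/8$ if there is none. Put $\ell=e_j-a\ge n$. The site $x_j$ is not hot during $(a,e_j)$. So by (6.2) there is no hot point in
$$Q=B(x_j,R\ell/100)\times[a+0.1\ell,\,a+0.9\ell].$$

Apply Lemma 5(b) at $(y_1,r_1)$ on the interval $[a,r_1]$. By (6.4), this interval has length between $0.9\ell$ and $3\ell$. The resulting path stays within $243V\ell+R$ of $x_j$, and hence in $B'=B(x_j,R\ell/400)$. It spends less than $\ell/10$ time in $\{s\le0.5,\ p\le1/4\}$. Therefore $p>1/4$ at some point of $B'\times[a+0.1\ell,\,a+0.2\ell]$.

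Any site of $B'$ can be reached from that point in at most $1+\ell/100$ steps of length at most $R$ inside $B'$, and steps of length zero are allowed. Iterating Lemma 4(iii) inside $Q$ gives
$$p\ge1/4\ \text{ on }B'\text{ at some time }t'\in[a+0.75\ell-1,\ a+0.75\ell].$$

**Step 3: moving toward the hole.** By (5.2), $0\notin B'$. Hence $\ell<400|x_j|/R\le400KT/R$. This implies $\ell\le\frac1{12}\log(1/\varepsilon)$. It also implies $\ell<T/8$, so $(x_j,a)$ is indeed hot.

Choose $x'\in B'$ with $|x'|\le|x_j|-R\ell/500$. Lemma 5(a) gives a viable path on $[t'-\ell,t']$ ending at $x'$. By (6.2), $x'$ is hot at a time within $4+\ell/100$ of $a$. That time lies in $[t'-0.8\ell,\,t'-0.7\ell]$, so the path is a witness with $\tau'=\ell$. Finally,
$$N'\le|x_j|-\frac{R\ell}{500}+V\ell\le N-\frac{R\ell}{1000},\qquad t'-\ell\ge e_j-2\ell\ge t_0-2\ell .$$
This is (6.3). ∎

## 7. The Stochastic System

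### 7.1 Averaging

Give the contents of each site a label that moves with the stirring. Construct the flips from Poisson clocks of bounded rate attached to the labels and independent of the stirring. Let $\mathcal F_t$ be the resulting filtration. In this subsection, constants may depend on the rates.

Set $t^-=\varepsilon(\lfloor t/\varepsilon\rfloor-1)$ for $t\ge\varepsilon$, and $t^-=0$ otherwise. Define the local densities
$$\rho_t=P_{t-t^-}\,\xi_{t^-}.$$

The next proof uses the classical comparison between stirred and independent particles; see [14, Chapter VIII] and [5].

**Lemma 7.** *Let $G$ be a monomial. Let $X_t$ be either a fixed site or, if the offsets of $G$ are nonzero, the position of a label. Then for $t\ge\varepsilon$,*
$$\big|E\big[G(X_t,\xi_t)-\bar G(\rho_t(X_t))\mid\mathcal F_{t^-}\big]\big|\le C\varepsilon^{1/3}.$$

**Proof.** We treat a label. For a fixed site, omit the coordinate $x_0$ and the sum over $y$ below.

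Put $u=t-t^-\in[\varepsilon,2\varepsilon]$ and $x=X_{t^-}$. The labels read by $G$ at time $t$ are determined by the stirring alone. So with probability $1-O(\varepsilon)$ none of them has flipped since $t^-$.

Let $U_u$ be the semigroup of $n+1$ stirred particles, and let $U^0_u$ be that of $n+1$ independent walks. Put
$$f(x_0,\dots,x_n)=1_{\{x_0=x\}}\prod_{j=1}^n\xi^{i_j}_{t^-}(x_j),\qquad\mathbf y=(y,y+\varepsilon y_1,\dots,y+\varepsilon y_n).$$
By time reversal of the stirring, the conditional mean of $G$ is $\sum_yU_uf(\mathbf y)+O(\varepsilon)$.

Let $\theta(r)=\min(1,\varepsilon/\sqrt r)$. The kernels $P_r$ started from neighbouring sites differ in $\ell^1$ by at most $C\theta(r)$. Hence $\sum_yU^0_uf(\mathbf y)$ differs from the conditional mean of $\bar G(\rho_t(X_t))$ by $O(\varepsilon^{1/2})$.

Let $\mathcal L$ and $\mathcal L^0$ be the two generators. On tuples of distinct sites,
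$$U_uf-U^0_uf=\int_0^uU_{u-r}(\mathcal L-\mathcal L^0)U_r^0f\,dr.\tag{7.1}$$
The function $U^0_rf$ is a product $\prod_kf_k(x_k)$. For such a product,
$$(\mathcal L-\mathcal L^0)\prod_kf_k=-\varepsilon^{-2}\sum_{i<j:\ x_i\sim x_j}\big(f_i(x_i)-f_i(x_j)\big)\big(f_j(x_i)-f_j(x_j)\big)\prod_{k\ne i,j}f_k(x_k).$$
This vanishes unless two coordinates are adjacent. Its absolute value is at most $\varepsilon^{-2}\psi_r(x_0)$, for a function $\psi_r$ with $\|\psi_r\|_1\le C\theta(r)^2$.

Two stirred particles $Y,Y'$ satisfy $P(Y,Y'\in H)\le P(Y\in H)P(Y'\in H)$ for every set $H$ [14, Proposition VIII.1.7]. Summing over edges $H$ shows that they are adjacent at time $r$ with probability at most $C\theta(r)$. By translation invariance, the sum of (7.1) over $y$ is therefore bounded by
$$C\varepsilon^{-2}\int_0^u\theta(r)^2\,\theta(u-r)\,dr\le C\varepsilon^{1/2}\log(1/\varepsilon).\qquad∎$$

**Lemma 8.** *With high probability,*
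$$W_t=P_t\xi_0+\int_0^tP_{t-r}F(\rho_r)\,dr$$
*is an approximate solution. Moreover, let $G$ be a fixed linear combination of monomials with nonzero offsets. With high probability, every label that visits $B(0,T^2)$ by time $2T$ satisfies*
$$\sup_{t\le2T}\Big|\int_0^t\big[G(X_r,\xi_r)-\bar G(\rho_r(X_r))\big]\,dr\Big|\le\varepsilon^{1/5}.\tag{7.2}$$

**Proof.** Let $H_r$ be a bounded adapted process with $|E[H_r\mid\mathcal F_{r^-}]|\le C\varepsilon^{1/3}$ for $r\ge\varepsilon$. Split its integral into pieces of duration $\varepsilon$. Azuma's inequality, applied separately to the even and odd pieces, gives
$$P\Big(\sup_{t\le2T}\Big|\int_0^tH_r\,dr\Big|>\varepsilon^{1/5}\Big)\le Ce^{-c\varepsilon^{-3/5}/T}.$$
By Lemma 7 this proves (7.2) for the polynomially many labels that start in $B(0,2T^2)$. By (2.2), with high probability no other label reaches $B(0,T^2)$.

Now fix a site $x$, a species $i$ and a time $t\in\varepsilon\mathbb N$. Write $a_r=(1-\xi_r^i)\beta_i-\xi_r^i\delta_i$. Dynkin's formula gives
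$$\rho^i_t(x)=P_t\xi^i_0(x)+\int_0^{t-\varepsilon}P_{t-r}a_r(x)\,dr+\mathcal M,$$
where $\mathcal M$ is the terminal value of a martingale. Its jumps are at most $\sup_yP_\varepsilon(x,y)\le C\varepsilon^{d/2}$. Its predictable variation is at most
$$C\int_\varepsilon^{2T}\Big(\varepsilon^{-2}\sum_{y\sim y'}\big(P_u(x,y)-P_u(x,y')\big)^2+\sum_yP_u(x,y)^2\Big)du\le CT\varepsilon^{d/2}.$$
Freedman's inequality gives $P(|\mathcal M|>\varepsilon^{1/5})\le2e^{-c\varepsilon^{-1/10}/T}$.

By the fixed-site case of Lemma 7, the Azuma bound applies to $H_r=P_{t-r}(a_r-F_i(\rho_r))(x)$. A union bound now gives $|W-\rho|\le C\varepsilon^{1/5}$ on $B(0,2T^2)$ at all grid times. For $t=k\varepsilon+u$ with $0\le u<\varepsilon$, we have $\rho_t=P_u\rho_{k\varepsilon}$ and $W_t=P_uW_{k\varepsilon}+O(\varepsilon)$. This gives (6.1). ∎

### 7.2 Lineages

Construct the births of $p$ from arrows that each site sends to each neighbour at rate $1/(2d)$. Every $p$-particle then has a *lineage*, the path of its ancestors. A lineage follows a label and changes label at births.

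A *potential lineage* follows labels and may take any arrow it meets, regardless of occupation or death. The expected sum of a path functional over all potential lineages from a given site on $[0,T]$ equals $e^T$ times its expectation under the walk with extra jumps at rate one. By (2.2),
$$P(\text{some lineage from a given site has }\operatorname{len}\ge r\text{ by time }T)\le e^{(A+1)T-r}.\tag{7.3}$$

**Lemma 9.** *With high probability, every lineage that meets $B(0,T^2/2)$ by time $T$ has $\operatorname{len}\le VT/2$ up to that time. If it is alive at time $T$, its restriction to $[T/2,T]$ is viable.*

**Proof.** Sum (7.3) over starting sites. With high probability, no lineage from outside $B(0,T^2)$ meets $B(0,T^2/2)$, and every lineage from inside has $\operatorname{len}\le VT/2$.

The expected number of potential lineages from one site with $k$ births is $T^k/k!$. So with high probability each of the lineages considered has at most $T^2$ births.

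Fix an initial particle. Give each of its descendants the weight $\exp(\int_0^t\delta_p\,dr-t)$, where the integral is taken along the lineage. Deaths compensate the first term in the exponent, and each particle gives birth at rate at most one. The total weight is therefore a supermartingale.

It follows that a descendant alive at time $T$ with $\int_0^T\delta_p\,dr>3T$ exists with probability at most $e^{-2T}$. A union bound excludes this for all initial particles in $B(0,T^2)$.

Apply (7.2) with $G=\delta_p$ between successive births. This gives $\int_0^TD(\rho)\,dr\le3T+1\le VT/2$ along the lineage. Viability follows from (C3). ∎

The last lemma rules out a family that lingers at low density in favourable conditions.

**Lemma 10.** *With high probability, the following holds for every $p$-particle in $B(0,T^2/2)$ at time $0.61T$ whose family is alive at time $0.63T$. At some time in $[0.61T,0.63T]$, a member of the family is at a point where $s\ge0.3$ or $p\ge1/4$.*

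**Proof.** Fix such a starting site. Let $Z_t$ be the family size, and let $\hat\beta_t$ and $\hat\delta_t$ be the family averages of the individual birth and death rates. Put $f(Z)=1/Z$ for $Z\ge1$, and $f(0)=0$.

Births contribute $-\hat\beta_t/(Z+1)\le-\hat\beta_tf(Z)/2$ to the drift of $f(Z_t)$. Deaths contribute at most $2\hat\delta_tf(Z)$. Hence
$$f(Z_t)\exp\Big(\int_{0.61T}^t\big(\hat\beta_r/2-2\hat\delta_r\big)\,dr\Big)\tag{7.4}$$
is a supermartingale starting from one.

The family averages put weight $1/Z_t$ on each label carrying a family member. At a birth or death, this weight vector changes by at most $2/Z_{t-}$ in $\ell^1$. Such events occur at rate at most $CZ_t$. So the total variation $\mathcal V$ of the weight vector satisfies $Ee^{\mathcal V}\le e^{C'T}$. With high probability, $\mathcal V\le T^2$ for all the families considered.

An individual's birth rate is the fraction of its neighbours without $p$, which has mean $1-p$. Integration by parts and (7.2) show that the integral in (7.4) equals the time integral of the family average of
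$$\tfrac12(1-\rho^p)-2D(\rho),$$
up to an error $O(T^2\varepsilon^{1/5})$.

Suppose the family survives while seeing only $s<0.3$ and $p<1/4$. Then this average is at least $3/8-0.2-o(1)$, so the exponent in (7.4) at time $0.63T$ is at least $T/300$. By Lemma 9 the family stays in $B(0,T^2)$, so $Z_{0.63T}\le e^{T/1000}$. Thus (7.4) is at least $e^{T/300-T/1000}$.

Markov's inequality and a union bound over starting sites bound the probability of this by $e^{2T/1000-T/300}$, which tends to zero. ∎

## Appendix

We realize polynomial data satisfying (C0) and $D>0$ by a particle system.

Let $\pi$ be a polynomial that is strictly positive on $[0,1]^4$. For large $n$, write it in the Bernstein basis:
$$\pi(u)=\sum_{k\in\{0,\dots,n\}^4}a_k\prod_i\binom n{k_i}u_i^{k_i}(1-u_i)^{n-k_i}.$$
The coefficient of $u_i^j$ in the one-variable basis is $\binom{k_i}j/\binom nj=(k_i/n)^j+O(1/n)$. So $a_k=\pi(k/n)+O(1/n)$, and all $a_k$ are positive for large $n$.

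Choose four disjoint sets of $n$ nonzero offsets. Let $k_i(x,\xi)$ count the particles of species $i$ in the $i$th set around $x$. Then $a_{k(x,\xi)}$ is a strictly positive rate of the allowed form, with mean $\pi$.

For a large constant $\Lambda$, apply this construction to
$$\bar\beta_i=F_i+\Lambda u_i,\qquad\bar\delta_i=-F_i+\Lambda(1-u_i)\qquad(i=s,q),$$
$$\bar\delta_z=\Lambda(1-z)-g,\qquad\bar\delta_p=D.$$
These polynomials are strictly positive by (C0) and $D>0$. Together with the nearest-neighbour births $\bar\beta_z=\Lambda z$ and $\bar\beta_p=p$, they give exactly the prescribed vector field in (2.1).
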